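# Exponential synchronization of the stochastic dyadic model, uniformly in the viscosity and the initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dyadic model with white noise acting on the first shell. For every intermittency parameter $c>0$, all nonnegative solutions synchronize exponentially fast in $\ell^2$, uniformly in the initial data and in the viscosity $\nu\in[0,1]$. In particular, the inviscid model is exponentially mixing. We also obtain a rate for the inviscid limit of the invariant measures and two-sided Kolmogorov scaling. The main tool is a Harnack inequality that bounds all shells from below simultaneously.

## 1. Introduction

Let $c>0$, $\lambda=2^c$, $\nu\in[0,1]$ and $d_j=\nu4^j$. Consider
$$
\begin{aligned}
u_0(t)&=u_0(0)-\int_0^t(u_1+\nu)u_0\,ds+w(t),\\
\dot u_j&=\lambda^{j-1}u_{j-1}^2-\lambda^ju_ju_{j+1}-d_ju_j\qquad(j\ge1),
\end{aligned}\tag{1}
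$$
where $w$ is continuous and $w(0)=0$. In the stochastic model, $w=\sigma W$ with $\sigma>0$ and $W$ a Brownian motion. A *solution* has continuous coordinates and takes values in $H_+=\{x\in\ell^2:x_j\ge0\text{ for }j\ge1\}$. We write $\|\cdot\|$ for the $\ell^2$ norm, $\mathcal W_2$ for the associated Wasserstein distance, and $|x|_*^2=\sum_{j\ge0}2^{-j}x_j^2$.

### Previous results

To our knowledge, the strongest previous results on the stochastic model are the following.

* Andreis, Barbato, Collet, Formentin and Provenzano [1] treat $\nu=0$ and $c\in[1,3)$. They prove strong well-posedness and uniqueness of the stationary law among laws on $H_+$ with finite second moment. They show that $|\cdot|_*$-distances strictly decrease, but obtain no rate and no convergence to equilibrium.
* Friedlander, Glatt-Holtz and Vicol [9] prove exponential mixing on $\ell^2$ for each fixed $\nu>0$ when $c\in[1,2)$. For $c\in[1,3]$ they construct stationary inviscid solutions as subsequential inviscid limits. These have constant mean energy flux and satisfy $\mathbb Eu_j^2\le C2^{-2cj/3}$.

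Without forcing, uniqueness of nonnegative solutions for all $c$ is due to Barbato and Morandin [3]; see Filonov [8] for the viscous case. For constant forcing, exponential attraction to a fixed point is proved in [6,7]. See [5] for a survey.

### New results

**Theorem 1.** Let $c,\sigma>0$. There are $C,\gamma>0$, depending only on $c$ and $\sigma$, such that the following holds for every $\nu\in[0,1]$.

**(a)** For every $w$ and every $x\in H_+$, (1) has exactly one solution $\varphi_t(x)$ starting at $x$. For $w=\sigma W$ this is a strong solution, and it defines a Markov semigroup $P_t$.

**(b)** For $t\ge1$,
$$
\mathbb E\sup_{x\ne y\in H_+}\frac{|\varphi_t(x)-\varphi_t(y)|_*^2}{|x-y|_*^2}\le Ce^{-\gamma t},
\qquad
\mathbb E\sup_{x,y\in H_+}\|\varphi_t(x)-\varphi_t(y)\|^2\le Ce^{-\gamma t}.
$$

**(c)** There is a unique invariant probability measure $\mu_\nu$ on $H_+$. With the supremum taken over all probability measures $\pi$ on $H_+$,
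$$
e^{-Ct}\le\sup_\pi\mathcal W_2(\pi P_t,\mu_\nu)\le Ce^{-\gamma t}\qquad(t\ge1).
$$

**(d)** Let $\nu=0$ and $T>0$. Let $u$ be an adapted $\ell^2$-valued process with continuous coordinates that satisfies the stochastic equation (1) on $[0,T]$, on any stochastic basis. If the law of $u(t)$ does not depend on $t$, then it equals $\mu_0$. No sign or moment assumption is needed.

**Theorem 2.** Let $c,\sigma>0$.

**(a)** For $\nu\in(0,1]$ we have $\mathcal W_2(\mu_\nu,\mu_0)\le Cr(\nu)^{c/(3+2c)}$, where
$$
r(\nu)=\begin{cases}\nu^{3/(6-2c)},&c<3/2,\\ \nu\log(e/\nu),&c=3/2,\\ \nu,&c>3/2.\end{cases}
$$

**(b)** Put $m_p(j)=2^{cpj/3}\int|u_j|^p\,d\mu_0$. For $0<p\le3$, the sequence $m_p(j)$ is bounded above and below by positive constants, and $m_2(j)$ converges. If $c>3/2$, then $m_p(j)$ has a finite positive limit for every $p>0$.

The distance between two solutions contracts at a rate controlled by $\inf_j(\lambda^ju_{j+1}+d_j)$. The main difficulty is to bound this infimum from below. There is no fixed point to compare with, and a large shell can deplete its predecessor. The next theorem provides the bound.

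**Theorem 3 (Harnack inequality).** Let $c>0$ and $\Theta\ge1$. There are $\epsilon,\kappa,C>0$, depending only on $c$ and $\Theta$, with the following property. Let $R\ge1$, and suppose that a solution satisfies $|u_0|\ge R$ and $\|u\|\le\Theta R$ on $[0,T]$. Then on $[C/R,T]$,
$$
\lambda^ju_{j+1}+d_j\ge\kappa Re^{\epsilon j}\qquad\text{for all }j\ge0.
$$
If $\nu=0$, then also $u_{j+1}\le Cu_j$ there for all $j\ge1$.

We use several known ideas. The cancellation produced by the weights $2^{-j}$ comes from [2], and Theorem 1(a) adapts the arguments of [1,3]. Adding the products $u_ku_{k+1}$ to an energy functional is a device of Cheskidov [4]. The last assertion of Theorem 2 uses a stationary version of Zhang's weighted estimate for $\dot u$ [10].

**Conventions.** The constants $C,\kappa>0$ may change from line to line. They never depend on $\nu$, on the shell index, or on the solution. Differential inequalities hold almost everywhere. We repeatedly use two elementary facts.

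* **(B)** Let $f$ be continuous on $[s,t]$. If $f$ is locally absolutely continuous on $\{f>h\}$, with $\dot f\le-r<0$ there, then $f(t)\le\max\{h,f(s)-r(t-s)\}$.
* **(F)** If $f\ge0$ and $\dot f\ge A-Bf$ on $[t-\tau,t]$, with $A,B>0$, then $f(t)\ge e^{-1}A\min\{\tau,1/B\}$.

## 2. Upper bounds

Constants in Sections 2 and 3 depend only on $c$. For a solution $u$, set
$$
E_j=\sum_{k\ge j}u_k^2,\qquad \Pi_k=\lambda^ku_k^2u_{k+1},\qquad D_k=\Pi_k+d_ku_k^2,\qquad V_k=\lambda^k|u_k|^3.
$$
For $k\ge1$ we have $\frac d{dt}u_k^2=2\Pi_{k-1}-2D_k$, and hence
$$
\frac d{dt}\sum_{i=1}^ku_i^2\le2\Pi_0-2D_k.\tag{2}
$$
For $s\le t$,
$$
|u_0(t)|\le|u_0(s)|+\operatorname{osc}_{[s,t]}w,\qquad
E_1(t)^{1/2}\le E_1(s)^{1/2}+\int_s^tu_0^2.\tag{3}
$$
For the first bound, integrate from the last zero of $u_0$ in $[s,t]$, or from $s$ if there is none. The second follows from (2). Thus every solution is locally bounded in $\ell^2$.

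**Lemma 4.** If $\|u\|\le M$ on $[s,t]$, then $\sup_k\int_s^t(D_k+V_k)\le C(M^2+(t-s)M^3)$.

*Proof.* Put $A=M^2+(t-s)M^3$. For $k\ge1$, (2) gives $\int D_k\le A$. For $k=0$ the assertion is used, and claimed, only for $V_0$, where it is trivial. For $k\ge1$,
$$
\frac d{dt}(u_ku_{k+1})\ge V_k-\lambda^ku_ku_{k+1}^2-\lambda^{k+1}u_ku_{k+1}u_{k+2}-5d_ku_ku_{k+1}.
$$
The three subtracted terms are at most
$$
\Pi_k^{1/2}V_{k+1}^{1/2},\qquad \lambda^{1/4}\Pi_k^{1/2}\Pi_{k+1}^{1/4}V_{k+2}^{1/4},\qquad \tfrac54(D_k+D_{k+1}),
$$
respectively. By Young's inequality there is $B=B(c)\ge1$ such that
$$
V_k\le\frac d{dt}(u_ku_{k+1})+\frac{V_{k+1}+V_{k+2}}{4\lambda^2}+B(D_k+D_{k+1}).\tag{4}
$$
So $I_k=\int_s^tV_k$ satisfies $I_k\le CA+(I_{k+1}+I_{k+2})/(4\lambda^2)$. Also $I_k\le\lambda^kA$. Iterating $n$ times gives $I_k\le2CA+2^{-n}\lambda^kA$. Let $n\to\infty$. ∎

Put $\rho=\lambda^{-1/2}$ and $\eta_0=\rho(1-\rho)/(2B)$. For $j\ge1$ define
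$$
Q_j=\sum_{k\ge j}\rho^{k-j}(u_k^2-\eta_0u_ku_{k+1}).
$$
Since $\eta_0\le\rho/2$,
$$
\tfrac12\sum_{k\ge j}\rho^{k-j}u_k^2\le Q_j\le\sum_{k\ge j}\rho^{k-j}u_k^2.\tag{5}
$$
By Lemma 4, the derivatives of $u_k^2$ and $u_ku_{k+1}$ are bounded in $L^1_{\rm loc}$ uniformly in $k\ge1$. So $Q_j$ is locally absolutely continuous and can be differentiated termwise. Using (4), we get
$$
\dot Q_j\le2\Pi_{j-1}-\frac{\eta_0}2\sum_{k\ge j}\rho^{k-j}V_k-(1-\rho)\sum_{k\ge j}\rho^{k-j}D_k.
$$
Since $\rho\lambda>1$, Hölder's inequality gives $\lambda^jE_j^{3/2}\le C\sum_{k\ge j}\rho^{k-j}V_k$. Therefore
$$
\dot Q_j\le2\Pi_{j-1}-\kappa\lambda^jE_j^{3/2}-\kappa d_jQ_j.\tag{6}
$$
For $n\ge j$ let $f_{j,n}=(Q_j+\sum_{k=j}^nu_k^2)^{1/2}$, so that $\sum_{k=j}^nu_k^2\le f_{j,n}^2\le2E_j$. Add the energy balance of shells $j,\dots,n$ to (6). For some $\kappa_0=\kappa_0(c)>0$, wherever $f_{j,n}>0$, we obtain
$$
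\dot f_{j,n}\le2\lambda^{j-1}u_{j-1}^2-\kappa_0(\lambda^jf_{j,n}^2+d_jf_{j,n}).\tag{7}
$$

**Lemma 5.** Every solution satisfies $\|u(t)\|\le C(1+\operatorname{osc}_{[0,t]}w+1/t)$ for $t>0$.

*Proof.* Apply Riccati comparison to (7) with $j=1$, and let $n\to\infty$. This gives
$$
|u_0|\le m\text{ on }[s,s+\tau]\quad\Longrightarrow\quad E_1(s+\tau)^{1/2}\le C(m+1/\tau).\tag{8}
$$
Let $\omega=\operatorname{osc}_{[0,t]}w$ and $m\ge1+4\omega$. We claim that, for some $C_*=C_*(c)$, if $|u_0|\le m$ on $[s,t]$, then $|u_0|\le3m/4$ on $[s+C_*/m,t]$.

Suppose $|u_0|>m/2$ on $[s,s']\subset[s,t]$, with $s'>s+2/m$. By (8), $\dot u_1\ge m^2/4-Cmu_1$ on $[s+1/m,s']$. By (F), $u_1\ge\kappa m$ on $[s+2/m,s']$. Since $u_0$ has constant sign there,
$$
0\le|u_0(s')|\le m+\omega-\tfrac12\kappa m^2(s'-s-2/m).
$$
Hence $s'-s<C_*/m$. So $|u_0|$ drops to $m/2$ or below within time $C_*/m$. Afterwards it is at most $m/2+\omega\le3m/4$, by (3). This proves the claim.

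Let $m_k=(4/3)^k(1+4\omega+6C_*/t)$. For large $k$ we have $|u_0|\le m_k$ on $[0,t]$. Apply the claim successively with $m_k,m_{k-1},\dots,m_1$. The total delay is at most $3C_*/m_0\le t/2$. Thus $|u_0|\le m_0$ on $[t/2,t]$, and (8) finishes the proof. ∎

**Lemma 6.** There is $\beta=\beta(c)\in(0,1/2]$ such that every solution satisfies
$$
E_j(t)\le C(1+\operatorname{osc}_{[0,t]}w)^2(1-\beta)^j\qquad(t\ge1,\ j\ge0).
$$

*Proof.* Put $L=8/\kappa_0$. Choose $0<\beta\le\min\{1/2,\kappa_0e^{-2L}/16\}$ with $\lambda^2(1-\beta)>1$. For $j\ge1$ and $m>0$, put $r=\lambda^jm+d_j$. We claim that
$$
E_j\le m^2\text{ on }[s-L/r,s]\quad\Longrightarrow\quad E_{j+1}(s)\le(1-\beta)m^2.
$$
Otherwise $u_j(s)^2<\beta m^2$. Since $\dot u_j\ge-ru_j$, we then have $u_j^2\le\beta e^{2L}m^2$ on the whole interval. By (7), wherever $f_{j+1,n}>m/2$,
$$
\dot f_{j+1,n}\le2\beta e^{2L}mr-\kappa_0mr/4\le-mr/L.
$$
Initially $f_{j+1,n}\le\sqrt2m$, so (B) gives $f_{j+1,n}(s)\le m/2$. Letting $n\to\infty$ gives $E_{j+1}(s)\le m^2/4$, a contradiction.

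By Lemma 5, $\|u\|\le M:=C(1+\operatorname{osc}_{[0,t]}w)$ on $[t-1/2,t]$. Apply the claim successively with $m_j=M(1-\beta)^{(j-1)/2}$, for $j\ge1$. The total delay is at most $\sum_jL/(\lambda^jm_j)\le C'/M$. This is at most $1/2$ if the constant in $M$ is large enough. ∎

## 3. Well-posedness and contraction

Let $u,v$ be solutions with the same $w$ and $\nu$. Put $z=u-v$, $y=u+v$, $J_j=2^{-j}\lambda^jy_jz_jz_{j+1}$ and $J_{-1}=0$. Subtracting the equations gives
$$
\frac d{dt}(2^{-j}z_j^2)=J_{j-1}-J_j-2^{-j}(\lambda^jy_{j+1}+2d_j)z_j^2.\tag{9}
$$
If $\|u\|,\|v\|\le M$ on $[s,t]$, Lemma 4 gives
$$
\int_s^t|J_n|\le C2^{-n}(M^2+(t-s)M^3).\tag{10}
$$
Define $\Gamma_v=\inf_{j\ge0}(\lambda^jv_{j+1}+d_j)\ge0$. Sum (9) over $j\le n$, apply Gronwall's lemma, and let $n\to\infty$. We obtain
$$
|z(t)|_*^2\le|z(s)|_*^2\exp\Big(-\int_s^t\Gamma_v\Big).\tag{11}
$$

*Proof of Theorem 1(a).* Uniqueness follows from (11). For existence, truncate (1) by setting $u_{n+1}\equiv0$. The truncated solutions stay in $H_+$ by variation of constants. They satisfy (3), so they are global.

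On compact intervals, $u_0-w$ and each $u_j$ with $j\ge1$ are Lipschitz uniformly in $n$. The Arzelà–Ascoli theorem and Fatou's lemma give a solution as a coordinatewise subsequential limit. By uniqueness, the whole sequence converges. Hence $\varphi_t(x)$ is a measurable function of $x$ and $w|_{[0,t]}$. Uniqueness also gives the cocycle property, and therefore the Markov property. ∎

## 4. Proof of the Harnack inequality

Replacing $u(t)$ by $R^{-1}u(t/R)$ and $\nu$ by $\nu/R$, we may assume $R=1$. All times below lie in $(0,T]$. Put $\Lambda=\lambda^2$ and $a_j=\lambda^{j-1}|u_j|$. Then $a_0\ge1/\lambda$ and
$$
\dot a_j=\Lambda a_{j-1}^2-a_ja_{j+1}-d_ja_j\qquad(j\ge1).\tag{12}
$$
In particular, every $a_j$ is positive at positive times.

Let $N_j=\lambda^{j-1}\sqrt{2Q_j}$. By (5) and (6), there is $b=b(c)\ge2\Lambda$ such that for $j\ge1$,
$$
a_j\le N_j,\qquad N_{j+1}\le bN_j,\qquad \dot N_{j+1}\le ba_j^2-N_{j+1}^2/b.\tag{13}
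$$
The decay rate $N_{j+1}/b$ of the tail need not exceed the rate $a_{j+1}$ at which the tail depletes $a_j$. We therefore first work with a long geometric average of shells, in which $a_j$ has only a small weight $\epsilon$.

### Set-up

Put $\delta=(\Lambda-1)/2$ and $C_1=eb^b$. Fix $\epsilon>0$ such that
$$
b\epsilon\le\tfrac12,\qquad \epsilon(bC_1+b^2C_1^2+2)\le\delta/2,\tag{14}
$$
and let $q=1-\epsilon$. Define
$$
G_0=\frac\epsilon\lambda,\qquad G_j=a_j^\epsilon G_{j-1}^q\quad(j\ge1),
$$
$$
g_j=\frac{G_0^2}{2\Theta}e^{\epsilon j},\qquad M_j=\max\{N_{j+1},g_j\}\quad(j\ge0).
$$
Then $M_0\le2\Theta$, $g_j\le2g_{j-1}$ and $M_j\le bM_{j-1}$. From now on, constants may also depend on $\Theta$. For $j\ge1$, each of $a_j,G_j,M_j,d_j$ is at most $e^{Cj}$. The definition of $G_j$ shows that
$$
a_j\le AG_{j-1},\ A\ge1\quad\Longrightarrow\quad a_j\le AG_j.\tag{15}
$$

Since $\dot M_j=0$ almost everywhere on $\{N_{j+1}\le g_j\}$, (13) gives
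$$
\frac d{dt}\log M_j\le\frac{ba_j^2}{M_j}-\frac{M_j-g_j}b,
\qquad\text{and}\qquad
\dot M_j\le0\ \text{ where }a_j\le M_j/b.\tag{16}
$$

By (12) and the inequality $x^2/y\ge2x-y$,
$$
\frac d{dt}\log G_j\ge\epsilon\sum_{k=1}^jq^{j-k}(2\Lambda a_{k-1}-\Lambda a_k-a_{k+1})-d_j.
$$
We collect coefficients in this sum.

* For $0\le k<j$, the coefficient of $a_k$ is at least $q^{j-1-k}(2\Lambda-\Lambda q-q^2)\ge2\delta q^{j-1-k}$.
* The coefficient of $a_j$ is at least $-b$.
* The coefficient of $a_{j+1}$ is $-1$.

Since $\epsilon a_0\ge G_0$, the weighted arithmetic–geometric mean inequality gives
$$
\epsilon\sum_{k=0}^{j-1}q^{j-1-k}a_k\ge q^{j-1}G_0+\epsilon\sum_{k=1}^{j-1}q^{j-1-k}a_k\ge G_{j-1}.
$$
Call $j\ge1$ *inertial* if $d_j\le\delta g_{j-1}$. The inertial indices form an initial segment, and every index is inertial when $\nu=0$. For inertial $j$, wherever $G_{j-1}\ge g_{j-1}$, we have shown that
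$$
\frac d{dt}\log G_j\ge\delta G_{j-1}-\epsilon(ba_j+M_j).\tag{17}
$$
In Steps 1–3, every index $j\ge1$ is inertial.

### Step 1: a lower bound for the averages

Set
$$
S_j=\log(G_j/g_j)-b\epsilon\log(M_j/g_j).
$$
Note that $S_j\ge0$ implies $G_j\ge g_j$. We have $S_0\ge0$, because $M_0/g_0\le(G_0/g_0)^2$ and $b\epsilon\le1/2$. Put $t_0=0$, and assume inductively that $S_{j-1}\ge0$ after time $t_{j-1}$.

Consider a time after $t_{j-1}$ at which $S_j<0$. From $S_j<S_{j-1}$ and $M_j\le bM_{j-1}$ we get
$$
\epsilon\log(a_j/G_{j-1})\le\epsilon+b\epsilon\log b,
$$
that is, $a_j\le C_1G_{j-1}$. Also, $S_j<0$ implies $G_j\le M_j$, so (15) gives $a_j\le C_1M_j$. Hence $a_j^2/M_j\le C_1^2G_{j-1}$. When we combine (16) and (17), the terms $\pm\epsilon M_j$ cancel. By (14),
$$
\dot S_j\ge\delta G_{j-1}-\epsilon\Big(ba_j+\frac{b^2a_j^2}{M_j}+g_j\Big)\ge\frac\delta2G_{j-1}\ge\frac\delta2g_{j-1}.\tag{18}
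$$

We also need a crude starting bound. After time $t_{j-1}$ we have $a_{j-1}\ge e^{-Cj}$. For $j=1$ this is the hypothesis. For $j\ge2$ it follows from $a_{j-1}^\epsilon=G_{j-1}G_{j-2}^{-q}$. By (12) and (F), at time $t_{j-1}+2^{-j}$ we have $a_j\ge e^{-Cj}$, and therefore $S_j\ge-Cj$. These constants do not accumulate during the induction, since the only inductive input is $G_{j-1}\ge g_{j-1}$.

By (18) and (B), $S_j\ge0$ after time
$$
t_j=t_{j-1}+2^{-j}+Cj/g_{j-1}.
$$
The increments are summable. So there is $T_1=T_1(c,\Theta)$ such that
$$
G_j\ge g_j\quad\text{on }[T_1,T].\tag{19}
$$

### Step 2: the averages control the tails

Let $Z_j=M_j/G_j$, and let $K\ge2\Theta/G_0$ be a large constant. Then $Z_0\le K$. Consider a time after $T_1$ at which $Z_{j-1}\le K<Z_j$. Then
$$
(a_j/G_{j-1})^\epsilon=G_j/G_{j-1}\le M_j/M_{j-1}\le b.
$$
By (15), $a_j\le b^{1/\epsilon}G_j\le b^{1/\epsilon}M_j/K$. By (19), $g_j\le M_j/K$. Hence (16) and (17) give
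$$
\frac d{dt}\log Z_j\le\Big(-\frac1b+\epsilon+\frac CK\Big)M_j\le-\frac{g_j}{4b},
$$
once $K=K(c,\Theta)$ is fixed large enough.

By (19), $\log Z_j\le Cj$ after time $T_1$. So, by (B), once $Z_{j-1}\le K$ holds permanently, the same is true of $Z_j$ after a further time $Cj/g_j$. These delays are summable. Thus there is $T_2=T_2(c,\Theta)\ge T_1$ such that
$$
M_j\le KG_j\quad\text{on }[T_2,T].\tag{20}
$$

### Step 3: from averages to single shells

Fix $\eta\in(0,1/b]$ with $\delta(\eta K)^{-\epsilon/q}\ge2K$. Suppose that $a_j\le\eta M_j$ on an interval $[s,t]\subset[T_2,T]$. By (20), $a_j\le\eta KG_j$ there, so
$$
G_{j-1}=G_j(G_j/a_j)^{\epsilon/q}\ge(\eta K)^{-\epsilon/q}G_j.
$$
Moreover, $\epsilon(ba_j+M_j)\le2\epsilon M_j\le KG_j$. Thus (17) gives $\dot G_j\ge KG_j^2$ on $[s,t]$. Since $G_j$ stays finite,
$$
t-s\le\frac1{KG_j(s)}\le\frac1{M_j(s)}\le\frac1{g_0}.\tag{21}
$$

Now let $t>T_2+1/g_0$, and suppose $a_j(t)<\eta M_j(t)$. By (21), there is a last time $s\in[T_2,t)$ with $a_j(s)=\eta M_j(s)$, and $t-s\le1/M_j(s)$. By (16), $M_j$ is nonincreasing on $[s,t]$. Hence $a_{j+1}+d_j\le(1+\delta)M_j(s)$ there, and (12) gives
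$$
a_j(t)\ge e^{-1-\delta}a_j(s)\ge\eta e^{-1-\delta}M_j(t).
$$
Therefore $a_j\ge\kappa\max\{a_{j+1},g_j\}$ for all inertial $j$ and all $t>T_2+1/g_0$.

If $j$ is not inertial, then $d_{j-1}=d_j/4>\delta g_{j-1}/4$. Since $a_{j+1}=\lambda^ju_{j+1}$, the two cases together prove Theorem 3. ∎

## 5. Synchronization and mixing

Let $e_0=(1,0,0,\dots)$.

**Lemma 7.** There is $R=R(c)\ge1$ with the following property. Suppose $T\ge1$ and $|w(t)-R^2t|\le1$ on $[0,T]$. Then every solution satisfies $\int_0^1\Gamma_u\ge\log4$. The solution starting at $Re_0$ satisfies $u_0\ge1$ on $[0,T]$.

*Proof.* The oscillation of $w$ on any interval of length $1/R$ is at most $R+2$. Lemma 5, applied on such intervals, gives $\|u\|\le C_0R$ on $[1/R,T]$, with $C_0=C_0(c)\ge1$. If $u(0)=Re_0$, then (3) gives the same bound on $[0,1/R]$, after enlarging $C_0$.

Let $h=u_0-w+R^2t$. Then $|h-u_0|\le1$ and $\dot h=R^2-(u_1+\nu)u_0$. Thus $\dot h\ge R^2/2$ wherever $\|u\|\le C_0R$ and $h<R/(4C_0)-1$. For large $R$, (B) gives
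$$
u_0\ge R/(8C_0)\ge1\quad\text{on }[C/R,T].
$$
If $u(0)=Re_0$, this bound holds on all of $[0,T]$.

Theorem 3 with $\Theta=8C_0^2$ now gives $\Gamma_u\ge\kappa R$ on $[C'/R,T]$. Take $R$ large. ∎

From now on $w=\sigma W$, with $W$ a two-sided Brownian motion, and constants may depend on $\sigma$. Write $\varphi_{s,t}$ for the solution map from time $s$ to time $t$. The events
$$
A_k=\Big\{\sup_{0\le t\le1}|w(k+t)-w(k)-R^2t|\le1\Big\},\qquad k\in\mathbb Z,
$$
are independent, have the same positive probability, and do not depend on $\nu$. By (11), every $\varphi_{s,t}$ is $1$-Lipschitz for $|\cdot|_*$. By Lemma 7, $\varphi_{k,k+1}$ is $\frac12$-Lipschitz on $A_k$.

*Proof of Theorem 1(b).* Both suprema can be taken over a countable dense set, so they are measurable. Let $n_t$ be the number of integers $k\in[1,t-1]$ for which $A_k$ occurs. For each $\theta\in(0,1)$, $\mathbb E\theta^{n_t}$ decays exponentially in $t$. The first supremum is at most $4^{-n_t}$, which proves the first estimate.

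Let $\omega=\operatorname{osc}_{[0,t]}w$ and $z=\varphi_t(x)-\varphi_t(y)$. Lemma 5 at time $1$, followed by the contraction on $[1,t]$, gives $|z|_*^2\le C(1+\omega)^24^{-n_t}$. By Lemma 6,
$$
\|z\|^2\le2^{n_t}|z|_*^2+\sum_{j\ge n_t}z_j^2\le C(1+\omega)^2(1-\beta)^{n_t}.
$$
The right side does not depend on $x$ or $y$. Since $\mathbb E(1+\omega)^4\le Ct^2$, the Cauchy–Schwarz inequality gives the second estimate. ∎

*Proof of Theorem 1(c).* The sets $\varphi_{s,t}(H_+)$ decrease as $s\to-\infty$. By (b), almost surely their $\ell^2$ diameters tend to zero for every integer $t$. Together with (11), this shows that
$$
U^\nu(t)=\lim_{s\to-\infty}\varphi_{s,t}(0)\in H_+
$$
exists in $|\cdot|_*$ for all real $t$, and that $U^\nu(t)=\varphi_{s,t}(U^\nu(s))$. The process $U^\nu$ is stationary, and $U^\nu(t)$ depends only on increments of $W$ before time $t$. Its one-time law $\mu_\nu$ is therefore invariant.

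By Lemma 5, $\sup_{[-1,1]}\|U^\nu\|$ has moments of all orders, bounded uniformly in $\nu$. Lemma 4 and stationarity then give
$$
\mathbb E|U^\nu_j(0)|^3\le C\lambda^{-j}.\tag{22}
$$

Let $X$ have law $\pi$ and be independent of $W$. Both $\varphi_t(X)$ and $U^\nu(t)$ lie in $\varphi_t(H_+)$. So (b) gives the upper bound in (c), after halving $\gamma$. Uniqueness of $\mu_\nu$ follows.

For the lower bound, note that (1) is invariant under $(u_0,w)\mapsto(-u_0,-w)$. By uniqueness of the invariant measure, $\int u_0\,d\mu_\nu=0$. Start $u$ at $Re_0$, and let $\tau$ be the first zero of $u_0$. Reflecting $W$ after $\tau$ changes the sign of $u_0$ and leaves the other coordinates unchanged. Hence $\mathbb E[u_0(t);\tau\le t]=0$. By Lemma 7,
$$
\mathcal W_2(\delta_{Re_0}P_t,\mu_\nu)\ge\mathbb E[u_0(t);\tau>t]\ge\mathbb P\Big(\sup_{0\le s\le t}|w(s)-R^2s|\le1\Big)\ge e^{-Ct}.
$$
The last step uses the Cameron–Martin formula and the standard Brownian small-ball bound $\mathbb P(\sup_{[0,t]}|w|\le1)\ge e^{-Ct}$ for $t\ge1$. ∎

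*Proof of Theorem 1(d).* For $j\ge1$, variation of constants shows that $u_j(s)>0$ implies $u_j(t)>0$ for $t\ge s$. The events $\{u_j(t)\le0\}$ are therefore decreasing in $t$, and they all have the same probability. So, outside one null set, they all coincide with $B_j=\{u_j(0)\le0\}$. Consequently, $\mathbb E[1_{B_j}F(u(t))]$ does not depend on $t$ for any bounded measurable $F$.

Given $r,\alpha>0$, choose an even $C^2$ function $f$ with the following properties: $f'$ has compact support, $xf'(x)\ge0$, $f''=1$ on $[-r,r]$, and $f''\ge-\alpha$ everywhere. On $B_1$ we have $-u_1u_0f'(u_0)\ge0$. Itô's formula gives
$$
0=\mathbb E\big[1_{B_1}\big(f(u_0(T))-f(u_0(0))\big)\big]\ge\frac{\sigma^2T}2\big(\mathbb P(B_1,\ |u_0(0)|\le r)-\alpha\big).
$$
Letting $\alpha\to0$ and $r\to\infty$ gives $\mathbb P(B_1)=0$.

Suppose that $B_1,\dots,B_j$ are null. On $B_{j+1}$, almost surely,
$$
u_j(T)-u_j(0)\ge\lambda^{j-1}\int_0^Tu_{j-1}^2>0.
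$$
For $j=1$, the strict inequality holds because $u_0\equiv0$ would force $W\equiv0$. But $\mathbb E[1_{B_{j+1}}\arctan u_j(t)]$ is constant in $t$. Hence $B_{j+1}$ is null.

Thus $u$ takes values in $H_+$. By (a), its law $\pi$ satisfies $\pi P_T=\pi$. By (c), $\pi=\mu_0$. ∎

## 6. The inviscid limit and Kolmogorov scaling

*Proof of Theorem 2(a).* Take $u=U^\nu$ and $v=U^0$, driven by the same $W$, and let $z=u-v$. Identity (9) holds with $-2d_jz_j^2$ replaced by $-2d_ju_jz_j$, which is at most $d_jv_j^2$.

Let $M=1+\sup_{[0,1]}(\|u\|+\|v\|)$. Lemma 4 and Hölder's inequality give $\int_0^1v_j^2\le CM^2\lambda^{-2j/3}$. Sum the modified identity over $j\le n$. Then use (10), Lemma 7 for $v$, and the bound $\sum_{j>n}2^{-j}z_j^2\le2^{-n}M^2$. We obtain
$$
|z(1)|_*^2\le4^{-1_{A_0}}|z(0)|_*^2+CM^3\Big(2^{-n}+\nu\sum_{j\le n}2^{j(1-2c/3)}\Big).
$$
Choose $2^n\asymp\nu^{-3/(6-2c)}$ if $c<3/2$, and $2^n\asymp\nu^{-1}$ otherwise. The bracket is then at most $Cr(\nu)$.

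The process $z$ is stationary, and $z(0)$ is independent of $A_0$. Taking expectations gives $\mathbb E|z(0)|_*^2\le Cr(\nu)$. By (22), for every $m\ge0$,
$$
\mathbb E\|z(0)\|^2\le C2^mr(\nu)+C2^{-2cm/3}.
$$
Choosing $2^m\asymp r(\nu)^{-3/(3+2c)}$ completes the proof. ∎

*Proof of Theorem 2(b).* Write $U=U^0$, $x_j=\lambda^{j/3}|U_j(0)|$ and $s_j=\mathbb Ex_j^2$. By (22), $\sup_j\mathbb Ex_j^3<\infty$. For $j\ge1$ set
$$
\zeta_j=x_{j-1}^2-x_jx_{j+1}=\lambda^{-(j-1)/3}\dot U_j(0).
$$

**Moments of order at most three.** Stationarity gives $\mathbb E\zeta_j=0$, so $s_{j-1}=\mathbb Ex_jx_{j+1}\le\sqrt{s_js_{j+1}}$. We have $s_0>0$, since $U_0$ cannot vanish identically. Hence every $s_j$ is positive.

The bounded sequence $h_j=2s_j+s_{j+1}$ satisfies
$$
h_j-h_{j-1}=\mathbb E(x_j-x_{j+1})^2\ge0.\tag{23}
$$
It therefore increases to a finite limit $h_\infty>0$. Since $(s_j)$ is bounded,
$$
s_j=\tfrac12\sum_{i\ge0}(-\tfrac12)^ih_{j+i}\longrightarrow h_\infty/3.
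$$
So the second moments of $x_j$ are bounded below and the third moments are bounded above. Hölder's inequality gives the two-sided bounds for all $0<p\le3$.

**An estimate for the time derivative.** In the rest of the proof, $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm, $p\ge1$, and constants may depend on $p$. For $\tau\in(0,1]$ put
$$
z(t)=U(t-\tau)-U(t),\qquad \Psi=\sum_{j\ge2}2^{-j}z_j^2,\qquad M=1+\sup_{[-1,1]}\|U\|.
$$
Identity (9) holds for $j\ge2$, because those equations do not contain the noise. On $[0,1]$ we have $|z_1|\le C\tau M^2$, and hence $|J_1|\le C\tau M^3\sqrt\Psi$. As in the proof of (11),
$$
\Psi(t)\le e^{-\int_0^t\Gamma_U}\Psi(0)+C\tau M^3\int_0^t\sqrt\Psi\qquad(0\le t\le1).
$$
This gives $\sup_{[0,1]}\sqrt\Psi\le\sqrt{\Psi(0)}+C\tau M^3$, and then
$$
\Psi(1)\le4^{-1_{A_0}}\Psi(0)+C\tau M^3\sqrt{\Psi(0)}+C\tau^2M^6.
$$
The variable $\Psi(0)$ has all moments, is independent of $A_0$, and has the same law as $\Psi(1)$. Also $\|4^{-1_{A_0}}\|_p<1$. Taking $L^p$ norms therefore yields $\|\Psi(0)\|_p\le C\tau^2$. Letting $\tau\to0$ and using Fatou's lemma, we get $\|\dot U_j(0)\|_p\le C2^{j/2}$.

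**All moments when $c>3/2$.** In this range, the last bound gives $\sum_j\|\zeta_j\|_p<\infty$ for every $p$. Put $Y_j=x_j^2x_{j+1}$, so that $Y_{j-1}-Y_j=x_j\zeta_j$.

Suppose that $\sup_j\|x_j\|_p<\infty$ for some $p\ge3$. By Hölder's inequality, $Y_j$ then converges in $L^{2p/3}$ to some $Y_\infty$. From $x_{j-1}^2\le(Y_jx_{j+1})^{1/2}+|\zeta_j|$ we obtain
$$
\|x_{j-1}\|_{2p}^2\le\|Y_j\|_{2p/3}^{1/2}\|x_{j+1}\|_{2p}^{1/2}+C.
$$
Thus $\xi_j=\max\{1,\|x_j\|_{2p}\}$ satisfies $\xi_{j-1}\le C\xi_{j+1}^{1/4}$. Since $\xi_j\le C\lambda^{j/3}$, iterating this inequality shows that $(\xi_j)$ is bounded.

Starting from $p=3$ and doubling, we conclude that $(x_j)$ is bounded in every $L^p$. By (23), $x_j-x_{j+1}\to0$ in $L^2$, so $x_j^3-Y_j\to0$ in $L^1$. Hence $x_j\to Y_\infty^{1/3}$ in probability, and therefore in every $L^p$. The limit is not almost surely zero, because $s_j\to h_\infty/3>0$. So $m_p(j)\to\mathbb EY_\infty^{p/3}\in(0,\infty)$ for every $p>0$. ∎

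We do not know whether Theorem 2(b) extends to $p>3$ when $c\le3/2$.

## References

1. L. Andreis, D. Barbato, F. Collet, M. Formentin, L. Provenzano, *Strong existence and uniqueness of the stationary distribution for a stochastic inviscid dyadic model*, arXiv:1410.0500.
2. D. Barbato, F. Flandoli, F. Morandin, *A theorem of uniqueness for an inviscid dyadic model*, C. R. Math. Acad. Sci. Paris 348 (2010), 525–528.
3. D. Barbato, F. Morandin, *Positive and non-positive solutions for an inviscid dyadic model. Well-posedness and regularity*, arXiv:1201.2693.
4. A. Cheskidov, *Blow-up in finite time for the dyadic model of the Navier–Stokes equations*, Trans. Amer. Math. Soc. 360 (2008).
5. A. Cheskidov, M. Dai, S. Friedlander, *Dyadic models for fluid equations: a survey*, arXiv:2209.10203.
6. A. Cheskidov, S. Friedlander, *The vanishing viscosity limit for a dyadic model*, arXiv:0810.3718.
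7. A. Cheskidov, S. Friedlander, N. Pavlović, *An inviscid dyadic model of turbulence: the global attractor*, arXiv:math/0610815.
8. N. Filonov, *Uniqueness of the Leray–Hopf solution for a dyadic model*, arXiv:1506.07480.
9. S. Friedlander, N. Glatt-Holtz, V. Vicol, *Inviscid limits for a stochastically forced shell model of turbulent flow*, arXiv:1404.1098.
10. Z. Zhang, *Sharp regularity thresholds for viscous Katz–Pavlović dyadic models*, arXiv:2609.21312.
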